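\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\cc}{\mathbin{\textup{\copyright}}}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathbf B}
\newcommand{\LL}{\mathcal L}

\begin{document}

\title[A pigeonhole proof of a nonfinite basis theorem]{A pigeonhole proof of the Alsulami--Jackson\\ nonfinite basis theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alsulami and Jackson found a five-element algebra that satisfies all identities of the nonnegative integers under addition, multiplication, exponentiation, factorial and binomial coefficients, but has no finite identity basis. Their proof uses hypergraphs of large girth and chromatic number and the theory of hypergraph semirings. We give a short proof from the definitions, covering every signature in their theorem, with or without zero. The obstruction is that a board with $m$ rows and $m+1$ columns cannot carry exactly one rook in each row and each column.
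\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The algebra}
Let $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$ and $\sigma=\{+,\cdot,\uparrow,\cc,!,\exp_2,0,1\}$. On $\N_0$ we put $x\uparrow y=x^y$ (with $0^0=1$), $x\cc y=\binom{x+y}{y}$ and $\exp_2(x)=2^x$.

Let $S=\{2,a,\infty\}$, with
\[
x+x=x,\qquad x+y=\infty\ \ (x\ne y),\qquad 2\cdot x=x\cdot 2=x,
\]
and all other products equal to $\infty$. This is the commutative semiring known as $S_7$. We treat its multiplicative identity $2$ as a constant.

Any algebra $D=(D,+,\cdot,2)$ extends to a $\sigma$-algebra $D^\sharp$, obtained by adjoining two new elements $0,1$ and using the following rules.
\begin{itemize}
\item[(R1)] For all $x$, and all $y\neq0$,
\begin{gather*}
0+x=x+0=x,\qquad 0\cdot x=x\cdot 0=0,\qquad 1\cdot x=x\cdot 1=x,\\
x\uparrow 0=1\uparrow x=1,\qquad x\uparrow 1=x,\qquad 0\uparrow y=0,\\
x\cc 0=0\cc x=0!=1!=\exp_2(0)=1.
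\end{gather*}
\item[(R2)] In the remaining cases no argument is $0$. Replace each argument $1$ by $2$ and compute in $D$, reading $x\uparrow y$ and $x\cc y$ as $(2+x)+y$, and reading $x!$ and $\exp_2(x)$ as $2+x$.
\end{itemize}
Put $\B=S^\sharp$. Writing out the rules gives exactly the tables of the algebra $\B$ of Alsulami and Jackson \cite[Section~3]{AJ}:
\[
\setlength{\arraycolsep}{2.6pt}
\begin{array}{c|ccccc|ccccc|ccccc|ccccc|c|c}
&\multicolumn{5}{c|}{x+y}&\multicolumn{5}{c|}{x\cdot y}&\multicolumn{5}{c|}{x\uparrow y}&\multicolumn{5}{c|}{x\cc y}&x!&\exp_2(x)\\
x\backslash y&0&1&2&a&\infty&0&1&2&a&\infty&0&1&2&a&\infty&0&1&2&a&\infty&&\\ \hline
0&0&1&2&a&\infty&0&0&0&0&0&1&0&0&0&0&1&1&1&1&1&1&1\\
1&1&2&2&\infty&\infty&0&1&2&a&\infty&1&1&1&1&1&1&2&2&\infty&\infty&1&2\\
2&2&2&2&\infty&\infty&0&2&2&a&\infty&1&2&2&\infty&\infty&1&2&2&\infty&\infty&2&2\\
a&a&\infty&\infty&a&\infty&0&a&a&\infty&\infty&1&a&\infty&\infty&\infty&1&\infty&\infty&\infty&\infty&\infty&\infty\\
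\infty&\infty&\infty&\infty&\infty&\infty&0&\infty&\infty&\infty&\infty&1&\infty&\infty&\infty&\infty&1&\infty&\infty&\infty&\infty&\infty&\infty
\end{array}
\]
For $\tau\subseteq\sigma$, let $\B_\tau$ be the reduct of $\B$ to $\tau$. If $0\notin\tau$, let $\B^-_\tau$ be its subalgebra on $\{1,2,a,\infty\}$.

\subsection*{The theorem}
For $m\ge2$, take a board with $m$ rows and $m+1$ columns, and regard its cells $x_{ij}$ as variables. A \emph{line} is a row or a column, and we identify it with the product of its cells. Let $u$ be the sum of all lines and $q$ the product of all cells, in any fixed order and bracketing:
\[
u=\sum_{i=1}^{m}\prod_{j=1}^{m+1}x_{ij}+\sum_{j=1}^{m+1}\prod_{i=1}^{m}x_{ij},
\qquad q=\prod_{i,j}x_{ij}.
\]
The \emph{pigeonhole identity} $\Pi_m$ is $u\approx u+q$.

\begin{thm}\label{main}
Let $\{+,\cdot\}\subseteq\tau\subseteq\sigma$, and let $C$ be a subalgebra of $\B_\tau$ containing $S$.
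\begin{itemize}
\item[(a)] $C$ lies in the variety of $\langle\N_0,\tau\rangle$. If $0\notin C$, it lies in the variety of $\langle\N,\tau\rangle$.
\item[(b)] For every $n\ge1$, the identity $\Pi_{n+2}$ holds in $C$ but does not follow from the identities of $C$ in at most $n$ variables. In particular, $C$ has no finite identity basis.
\end{itemize}
\end{thm}

The cases $C=\B_\tau$ and $C=\B_\tau^-$ give the whole of the main theorem of Alsulami and Jackson \cite[Theorem~3.2]{AJ}. For $\tau=\{+,\cdot\}$, the cases $C=S$ and $C=S\cup\{0\}$ give the nonfinite basis theorems for $S_7$, due to Jackson, Ren and Zhao \cite{JRZ}, and for $S_7^0$, due to Wu, Ren and Zhao \cite{WRZ}.

\subsection*{Earlier proofs}
The only earlier proof of the full Alsulami--Jackson theorem that we know is the original one. It starts from the Erd\H{o}s--Hajnal theorem on hypergraphs of large girth and chromatic number \cite{EH}. From \cite{JRZ} it takes the structure of hypergraph semirings, the robust satisfiability of hyperforests, the representation of the corresponding semirings as quotients of subpowers of $S_7$, and the analysis of subalgebras with few generators. It then extends these to the new elements and operations. Gao, Jackson, Ren and Zhao \cite{GJRZ} apply the same hypergraph machinery to other semirings.

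Two other approaches are known for additively idempotent semirings. (The algebra $\B$ is not one, since $1+1=2$, and it has further operations.) The proof for $S_7^0$ in \cite{WRZ} is an elementary argument with odd cycles. It depends on the element $0$, and its identities cannot serve for $\B^-_\tau$; see the remark in Section~\ref{transfer}. More recently, Wang, Yin and Wang \cite{WYW} and Yue and Shao \cite{YS} proved that every finite additively idempotent semiring whose variety contains $S_7$ is nonfinitely based. Their proofs of this general result use semilinear sets and random set systems.

\subsection*{What is new}
The contribution of this paper is the proof, together with the identities $\Pi_m$ and the explicit bound in (b). There are three simplifications.
\begin{enumerate}
\item A rectangular board replaces the sparse hypergraphs. No existence theorem or probabilistic estimate is needed, and the same board works with and without $0$.
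\item The countermodel is checked by observing that $n+1$ monomials cannot generate $n+2$ disjoint rows. We never need to describe its elements or its subalgebras.
\item One induction on terms handles $0$, $1$ and all the extra operations, in all signatures at once.
\end{enumerate}

The proof uses no result from the literature, but it borrows several ideas. The shape $u\approx u+q$ comes from \cite{WRZ,AJ}, and the link between $S_7$ and exact transversals from \cite{JRZ}. The countermodel is a syntactic semiring in the sense of Pol\'ak \cite{Pol}; a similar quotient serves as a countermodel in \cite{JY}. Lemma~\ref{local} is close in purpose to \cite[Lemma~3.2]{WYW}, which also selects one monomial for each variable. That lemma treats general set systems with small intersections by a longer argument, and on our board it would require $m\ge2^n-1$. Rule (R2) develops \cite[Observation~3.1]{AJ}, and Section~\ref{arith} follows the idea of \cite[Proposition~3.3]{AJ}. The pigeonhole principle is a familiar example, in finite model theory and proof complexity, of a contradiction that cannot be detected locally.

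\section{Two facts about the board}

\begin{lem}\label{holds}
$\B$ satisfies $\Pi_m$.
\end{lem}

\begin{proof}
If some cell has value $0$, then $q=0$ and $u+q=u$. If all cells have values in $\{1,2\}$, both sides equal $2$. Otherwise no line has value $0$ and some line has value $a$ or $\infty$. Both sides then equal $\infty$, unless every line has value $a$. But in that case every line contains exactly one cell of value $a$. Counting these cells by rows and by columns gives $m=m+1$, which is absurd.
\end{proof}

The contradiction disappears once a single row is exempted. For a row $R$, an \emph{$R$-placement} is a set of cells that meets every line other than $R$ exactly once. A \emph{monomial} is an element of the free commutative monoid on the cells, and $\varepsilon$ denotes the empty monomial. A set $Z$ of cells \emph{hits a monomial $w$ once} if exactly one of the cells of $w$, counted with multiplicity, lies in $Z$.

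\begin{lem}\label{rook}
Let $R$ be a row. If every $R$-placement hits the monomial $w$ once, then $w$ is a line.
\end{lem}

\begin{proof}
Any one cell lies in an $R$-placement, and any two cells that share no line other than $R$ lie in a common $R$-placement. To see this, duplicate $R$ to make the board square and put rooks on the given cells, using different copies of $R$ if there are two cells in $R$. Extend to $m+1$ non-attacking rooks, and merge the two copies again.

It follows that $w$ is nonempty, that it has no repeated cell, and that any two of its cells share a line other than $R$. Hence all its cells lie on one line $L\neq R$. Indeed, if $w$ is a single cell, take its column. Otherwise take the line $L$ through two of its cells, and note that a cell off $L$ shares a line with only one cell of $L$.

If some cell of $L$ were absent from $w$, an $R$-placement through that cell would miss $w$. So $w=L$.
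\end{proof}

\section{The countermodel}

Fix $n\geq1$, let $m=n+2$, and let $\LL$ be the set of lines. Let $F$ be the semiring of finite nonempty sets of monomials, with union as sum, elementwise product, and constant $2=\{\varepsilon\}$. We write $w$ for $\{w\}$.

Since $S$ is a commutative semiring with idempotent addition and multiplicative identity $2$, each set $Z$ of cells gives an evaluation homomorphism $\varphi_Z\colon F\to S$ sending the cells in $Z$ to $a$ and all other cells to $2$. By the definition of $S$,
\begin{equation}\label{eval}
\varphi_Z(P)=a\quad\Longleftrightarrow\quad Z\text{ hits every monomial of $P$ once.}
\end{equation}

For $P,Q\in F$, write $P\sim Q$ if
\[
cP\subseteq\LL\iff cQ\subseteq\LL\qquad\text{for every monomial }c.
\]
This is a congruence, because $c(P+T)\subseteq\LL$ means that $cP\subseteq\LL$ and $cT\subseteq\LL$, while $c(PT)\subseteq\LL$ means that $(cw)P\subseteq\LL$ for all $w\in T$. Put $A=F/{\sim}$.

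\begin{lem}\label{local}
$A$ fails $\Pi_m$, but satisfies every $\{+,\cdot,2\}$-identity of $S$ in at most $n$ variables.
\end{lem}

\begin{proof}
When each cell is assigned to itself, the two sides of $\Pi_m$ take the values $\LL$ and $\LL\cup\{q\}$ in $F$. As $q$ is not a line, $c=\varepsilon$ shows that these are inequivalent.

Now let $s\approx t$ be an identity of $S$ in $y_1,\dots,y_n$. Let $\mathbf P=(P_1,\dots,P_n)\in F^n$, and let $c$ be a monomial with $c\,s(\mathbf P)\subseteq\LL$. By symmetry it suffices to show that $c\,t(\mathbf P)\subseteq\LL$.

Take any $\mathbf g=(g_1,\dots,g_n)\in P_1\times\dots\times P_n$. A nonempty monomial divides at most one row, and there are $n+2$ rows. So some row $R$ is not a product of monomials from the list $c,g_1,\dots,g_n$. Since $s(\mathbf g)\subseteq s(\mathbf P)$, the set $c\,s(\mathbf g)$ therefore consists of lines other than $R$. For every $R$-placement $Z$, the identity $s\approx t$ and \eqref{eval} give
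\[
\varphi_Z\bigl(c\,t(\mathbf g)\bigr)=\varphi_Z\bigl(c\,s(\mathbf g)\bigr)=a.
\]
By \eqref{eval} and Lemma~\ref{rook}, we conclude that
\begin{equation}\label{select}
c\,t(\mathbf g)\subseteq\LL\qquad\text{for all }\mathbf g\in P_1\times\dots\times P_n.
\end{equation}

Finally, expand $t$ as a sum of (possibly empty) products of variables. If $y_i$ is repeated in one of these products, then by \eqref{select} the square of every $g_i\in P_i$ divides a line, so $P_i=\{\varepsilon\}$. Thus no monomial of $t(\mathbf P)$ is formed by making two different choices from the same $P_i$. So $t(\mathbf P)$ is the union of the sets $t(\mathbf g)$, and \eqref{select} gives $c\,t(\mathbf P)\subseteq\LL$.
\end{proof}

\section{Proof of Theorem \ref{main}(b)}\label{transfer}

Write $C=S\cup K$ with $K\subseteq\{0,1\}$. By Lemmas~\ref{holds} and~\ref{local}, $\Pi_{n+2}$ holds in $C$ and fails in $A$. It therefore suffices to show that $A\cup K$ is a $\tau$-subalgebra of $A^\sharp$ satisfying every identity of $C$ in $y_1,\dots,y_n$.

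Fix an assignment of $y_1,\dots,y_n$ in $A\cup K$. Keep fixed the values that lie in $K$, and call the other variables \emph{free}. We claim the following.
\begin{quote}
For each $\tau$-term $r$ in $y_1,\dots,y_n$ there is an $r^*$, which is $0$, $1$, or a $\{+,\cdot,2\}$-term in the free variables, such that $r=r^*$ in $D^\sharp$ for every algebra $D$ and all values of the free variables in $D$.
\end{quote}
This is clear for variables and constants. For the inductive step, note that a $\{+,\cdot,2\}$-term in the free variables takes its values in $D$, so is never $0$ or $1$. The starred arguments of an operation therefore determine which rule in (R1) or (R2) applies, independently of $D$ and of the values of the free variables. Each rule returns $0$, $1$ or a $\{+,\cdot,2\}$-term. This proves the claim.

If $r^*\in\{0,1\}$, then taking $D=S$ shows that $r^*\in K$. Hence $A\cup K$ is closed under the operations in $\tau$. Now let $s\approx t$ be an identity of $C$ in $y_1,\dots,y_n$. Taking $D=S$ shows that either $s^*=t^*\in\{0,1\}$, or $s^*\approx t^*$ is a $\{+,\cdot,2\}$-identity of $S$, which then holds in $A$ by Lemma~\ref{local}. In both cases, taking $D=A$ shows that $s=t$ under the given assignment.\qed

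\begin{rem}
Although this is not needed for the proof, it explains why the odd cycles of \cite{WRZ} cannot replace the board. The algebra $\B^-_\tau$ satisfies
\[
xy+yz+zw\approx xy+yz+zw+xw,\qquad x^2+yz\approx x^2+yz+(xy)^2,\qquad x^2+y\approx x^2+y+x.
\]
Let $v=x_1x_2+x_2x_3+\dots+x_kx_1$ with $k\geq3$ odd. These three laws allow us to add to $v$, in turn, the summands $x_1^2$, $(x_1\cdots x_k)^2$ and $x_1\cdots x_k$. So all the odd-cycle identities $v\approx v+x_1\cdots x_k$ follow from the identities of $\B^-_\tau$ in four variables.
\end{rem}

\section{Proof of Theorem \ref{main}(a)}\label{arith}

Consider $\N_0$-valued functions of an integer variable $x\ge2$.\footnote{It matters that $x=0$ is excluded. On all of $\N_0$, the domain used in the arXiv version of \cite[Proposition~3.3]{AJ}, the function $0^x$ is not the zero function, although $0\uparrow a=0$ in $\B$.} Call $f$ \emph{fast} if $f(x)\ge x$ for all $x$ and $f(x)/x\to\infty$. Define five disjoint sets of functions:
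\begin{gather*}
G_0=\{0\},\qquad G_1=\{1\},\qquad G_2=\{\text{constants}\ge2\},\qquad G_a=\{kx: k\in\N\},\\
G_\infty=\{kx+l: k,l\in\N\}\cup\{\text{fast functions}\}.
\end{gather*}
Let $G$ be their union, and let $h\colon G\to\B$ send $G_i$ to $i$. We check that $G$ is closed under the pointwise operations and that $h$ preserves them.

The rules (R1) hold in $\N_0$. They hold for functions in $G$ as well, because a nonzero member of $G$ vanishes nowhere. So consider a case that falls under (R2). If all arguments are constants, the result is a constant $\ge2$, and $\B$ gives $2$. Otherwise no argument is $0$ and some argument is nonconstant, hence at least $x$ everywhere.
\begin{itemize}
\item \emph{Sums.} A sum of two members of $G_a$ lies in $G_a$. Any other sum is fast or has the form $kx+l$ with $k,l\ge1$, so it lies in $G_\infty$. This agrees with $\B$.
\item \emph{Products.} Multiplication by a positive constant preserves $G_a$ and $G_\infty$. A product of two nonconstant members is at least $x^2$, so it is fast. This agrees with $\B$.
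\item \emph{The operations $\uparrow$, $\cc$, $!$ and $\exp_2$.} Here $\B$ gives $\infty$. The only case with an argument $1$ is $f\cc1=1\cc f=f+1\in G_\infty$. In all other cases every argument is at least $2$ everywhere. By monotonicity the result is at least one of $x^2$, $2^x$, $\binom{x+2}{2}$ and $x!$, so it is fast.
\end{itemize}
Thus $\B$ is a homomorphic image of the subalgebra $G$ of a power of $\langle\N_0,\sigma\rangle$. Consequently $C$ is a homomorphic image of the subalgebra $h^{-1}(C)$ of a power of $\langle\N_0,\tau\rangle$. If $0\notin C$, then $h^{-1}(C)$ lies in a power of $\langle\N,\tau\rangle$.\qed

\end{document}
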